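# Determinants of deformed spheres in all dimensions, and a transition at cone angle π/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spreafico and Zerbini computed the zeta determinant of the Laplacian on spheres with a cone angle in dimensions 2 and 3. We give one formula, a line integral plus finitely many explicit terms, for every dimension and for several independent cone angles. It yields the asymptotics in large dimension, which change abruptly at cone angle π/3, and it locates the critical points of the determinant. We also show that, at fixed volume, the round sphere is a local maximum in the cone family exactly in dimensions 2 and 4, and a local minimum in all other dimensions.

## 1. Introduction

### Setting

Let $d\ge2$, $n=d-1$ and $\Lambda=\log n$. Let $\mathbf k=(k_1,\dots,k_r)\in(0,\infty)^r$ with $2r\le d+1$, and put $a_j=1/k_j$. Give $\mathbb C^r\times\mathbb R^{d+1-2r}$ the cone metric
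$$\sum_j(d\rho_j^2+k_j^2\rho_j^2\,d\phi_j^2)+|d\xi|^2,$$
and let $S^d_{\mathbf k}$ be its unit sphere. It has cone angle $2\pi k_j$ along $\{\rho_j=0\}$. For $r=1$ it is the deformed sphere $S^d_k$ of [SZ].

Let $\Delta\ge0$ be the Friedrichs Laplacian and $\zeta(s)$ the zeta function of its nonzero eigenvalues. Put $D_d(\mathbf k)=e^{-\zeta'(0)}$. For the round sphere we write $\zeta_0$ and $D_d$. Euler's constant is $\gamma$.

### Previous results

- Spreafico and Zerbini [SZ] give formulas for $D_2(k)$ and $D_3(k)$, a procedure for higher dimensions, and the first-order terms at $k=1$, evaluated numerically.
- Dowker [D1, D2] expresses one-angle determinants in any dimension through Barnes zeta functions. For conformal coupling he gives quadratures, and expansions at $k=1$ in odd dimensions [D3, D4]. Flachi and Fucci [FF] treat spherical suspensions.
- Kalvin [K1, K2] treats $d=2$ with two and three cone points. He proves that at fixed area the round $S^2$ is a local maximum among spheres of constant curvature with two cone points.
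- For round spheres of odd dimension, Møller [M, Theorem 2] states $-\log D_d=\log d+O(\log\log d/\log d)$. Cunha and Freitas [CF] compute $D_d$ up to $d=10\,000$ and ask for its precise asymptotics. Theorem 2(a) gives these in both parities, and shows that Møller's statement omits a $\log\log d$ term.

I know of no earlier result on the large-dimension behaviour of $D_d(k)$ for $k\ne1$.

### Results

Define
$$h(t)=\tanh^{r-1}\frac t2\,\prod_{j=1}^r\coth\frac{a_jt}2,\qquad g(t)=(1-e^{-t})^{-n},\qquad H=hg .$$
All poles of $H$ lie on the imaginary axis. Let $L_c=\mathbb R+ic$, oriented to the right. On the upper half-plane put
$$\ell(t)=\log t+\gamma,\qquad E_1(z)=\int_z^{z+\infty}\frac{e^{-v}}v\,dv,\qquad Q(z)=\int_z^{z+\infty}\frac{E_1(v)}v\,dv .$$
Define $K$, $W=tK'$ and a number $\omega$ as follows:

- For odd $d$: $K=\ell$, $W=1$ and $\omega=1$.
- For even $d$:
$$K=\ell-\frac i\pi\Big(\Lambda\ell-\frac{\ell^2}2-Q(nt)\Big),\qquad W=1-\frac i\pi\big(\Lambda-\ell+E_1(nt)\big),\qquad \omega=-\frac{i\Lambda}\pi .$$

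**Theorem 1 (exact formula).** For all $d$ and $\mathbf k$, and every $c>0$ such that $ic$ is not a pole of $H$,
$$\log D_d(\mathbf k)=-\log n+\operatorname{Re}\int_{L_c}K\,dH+\sum_{0<\theta<c}R_\theta,\qquad R_\theta=2\pi\operatorname{Im}\operatorname*{Res}_{t=i\theta}\frac{WH}{t}.$$
The sum runs over the poles $i\theta$ of $H$. For $r=1$ and $c<2\pi$ its terms are
$$R_{2\pi km}=-\frac2m\operatorname{Re}\frac{W(2\pi ikm)}{(1-e^{-2\pi ikm})^n}.$$
Moreover, $\zeta(0)+1$ is the constant Laurent coefficient of $H$ at $0$.

The function $h$ does not depend on $d$. Let $\theta_*$ be the infimum of the $\theta>0$ for which $i\theta$ is a pole of $h$. For $r=1$ this is the cone angle $2\pi k$. In general, $\theta_*>\pi/3$ if all $k_j>1/6$. If $k_*=\min k_j\le1/6$ and no $k_j$ equals $2k_*$, then $\theta_*=2\pi k_*$.

**Theorem 2 (large dimension).** Fix $\mathbf k$, let $d\to\infty$, and put $\delta_d=\log D_d(\mathbf k)-\log D_d$.

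(a) Up to an error $O(\Lambda^{-2}\log\Lambda)$,
$$\log D_d=-\log n+\log\Lambda+\gamma+\begin{cases}\gamma/\Lambda,&d\text{ odd},\\ 1-(\log\Lambda+\gamma)/\Lambda,&d\text{ even}.\end{cases}$$

(b) If $\theta_*>\pi/3$, then $\delta_d=O(\Lambda n^{-\alpha})$, where $\alpha=\min(1,a_1,\dots,a_r)$.

(c) If $\theta_*\le\pi/3$ and the pole $i\theta_*$ has order $p$, then
$$\frac{(2\sin(\theta_*/2))^{n}}{|\omega|\,n^{p-1}}\;\delta_d$$
is bounded. Along each parity of $d$ it has positive upper limit and negative lower limit.

For the spheres of [SZ] there are therefore three regimes.

- If $k>1/6$, then $D_d(k)\sim e^{\gamma}\frac{\log d}d$ for odd $d$ and $D_d(k)\sim e^{\gamma+1}\frac{\log d}d$ for even $d$, independently of $k$.
- If $k<1/6$, then $\log D_d(k)$ is unbounded above and below, and $\limsup|\log D_d(k)|^{1/d}=1/(2\sin\pi k)>1$.
- If $k=1/6$, the proof gives, up to $o(1)$,
$$\delta_d=\begin{cases}-2\cos\frac{\pi n}3,&d\text{ odd},\\ -\cos\frac{\pi n}3+\frac2\pi\big(\log\frac{3n}\pi-\gamma\big)\sin\frac{\pi n}3,&d\text{ even}.\end{cases}\tag{1}$$

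In the next two theorems $r=1$.

**Theorem 3 (critical points of $k\mapsto D_d(k)$).** Let $I$ be a fixed compact interval and let $d$ be large.

(a) If $I\subset(0,1/6]$, there are $d\,|I|+O(1)$ critical points in $I$.

(b) Suppose $I\subset(1/6,\infty)$ contains $[2/11,2]$ in its interior. For odd $d$ there are exactly six critical points in $I$, and they converge to $2,\frac23,\frac25,\frac27,\frac29,\frac2{11}$. For even $d$ there are exactly five, and they converge to $1,\frac12,\frac13,\frac14,\frac15$.

Let $\widehat D_d(k)=k^{2\zeta(0)/d}D_d(k)$. This is the determinant after rescaling $S^d_k$ to the volume of the unit round sphere.

**Theorem 4 (comparison with the round sphere).**

(a) In every dimension,
$$\log\frac{D_d(1/a)}{D_d}=\frac{2\zeta_0(0)}d(a-1)-\frac{2\zeta_0(0)+nG_d}{d(d+1)}(a-1)^2+O((a-1)^3).$$
Here $G_d=-\sum_{j=1}^n1/j$ for odd $d$. For even $d$, $G_d\in2\gamma+\mathbb Q$ is given by (11).

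(b) The point $k=1$ is a nondegenerate critical point of $\widehat D_d$. It is a local maximum for $d=2,4$ and a local minimum for all other $d$.

(c) For $0<k<1$,
$$D_3(k)>k^{1/2}e^{-(1-k)/6}D_3>k^{2/3}D_3.$$
Thus the round sphere is the unique global minimizer of $\widehat D_3$ on $(0,1]$.

The case $d=2$ of (b) is Kalvin's. By (a), the coefficients $Z_2$ and $Z_3$ of [SZ] both equal $2/3$. This proves the value of $Z_3$ found numerically there. It also shows that the value $Z_2=0.7116\ldots$ in the arXiv version is incorrect, as follows from [K1] too.

## 2. The spectrum

**Lemma 5.** The eigenvalues of $\Delta$ are $\nu(\nu+n)$, where the degrees $\nu\ge0$, counted with multiplicity, satisfy $\sum_\nu e^{-\nu t}=H(t)$ for $\operatorname{Re}t>0$.

*Proof.* We adapt the classical argument for spherical harmonics. The metric is bi-Lipschitz to the round one, and the singular set has codimension two, hence capacity zero. So the form domain is $H^1(S^d)$.

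Let $V_\nu$ be the span of those monomials
$$\xi^\beta\prod_j\rho_j^{a_j|m_j|+2l_j}e^{im_j\phi_j}\qquad(m_j\in\mathbb Z,\ l_j\in\mathbb Z_{\ge0})$$
that are homogeneous of degree $\nu$. Restriction to the sphere maps $V_\nu$ injectively onto a subspace $U_\nu$ of the form domain. Multiplication by $\sum\rho_j^2+|\xi|^2$ shows that $U_{\nu-2}\subset U_\nu$.

The Laplacian of the cone maps $V_\nu$ to $V_{\nu-2}$. In polar coordinates this says
$$(\Delta-\nu(\nu+n))U_\nu\subset U_{\nu-2}.$$
This holds off the singular set, and hence in the operator sense because that set has capacity zero. Since $\Delta$ is symmetric, it equals $\nu(\nu+n)$ on $U_\nu\ominus U_{\nu-2}$.

The $U_\nu$ span a dense subspace of $L^2$. To see this, decompose into Fourier modes in the $\phi_j$ and apply Stone–Weierstrass to polynomials in $\rho_j^2$ and $\xi$. Hence, with $q=e^{-t}$,
$$\sum_\nu q^\nu=(1-q^2)(1-q)^{-(d+1-2r)}\prod_j\frac{\coth(a_jt/2)}{1-q^2}=H(t).\qquad∎$$

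Since $h$ is odd,
$$H(-t)=(-1)^de^{-nt}H(t).\tag{2}$$
Write $u=\operatorname{Re}t$. Then $H-1$ and $H'$ are $O(e^{-\alpha u})$ as $u\to+\infty$, while $H$ and $H'$ are $O(e^{nu})$ as $u\to-\infty$.

## 3. Proof of Theorem 1

Choose $\varepsilon>0$ so that $H$ has no pole in $0<\operatorname{Im}t\le\varepsilon$. Write $\langle f\rangle=\int_{L_\varepsilon}f\,dH$, so that $\langle1\rangle=1$.

**Step 1: factoring the eigenvalues.** This step is a version of the factorization in [D1, QC]. For $0\le y\le n$ let
$$Z(w,y)=\sum_{\nu>0}(\nu+y)^{-w}=\frac1{\Gamma(w)}\int_0^\infty t^{w-1}e^{-yt}(H(t)-1)\,dt .$$
This continues to $w\notin\{1,\dots,d\}$, analytically in $w$, $y$ and $\mathbf k$. We have $Z(0,y)=P(y)-1$, where $P(y)$ is the constant Laurent coefficient of $e^{-yt}H(t)$. By (2), $P(n-y)=(-1)^dP(y)$.

The beta integral gives, for $\operatorname{Re}s>0$,
$$\zeta(s)=\frac{\Gamma(2s)}{\Gamma(s)^2}\int_0^1(b(1-b))^{s-1}Z(2s,nb)\,db.\tag{3}$$
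Subtract $(1-b)Z(2s,0)+bZ(2s,n)$ from $Z(2s,nb)$. The subtracted part contributes $\frac12(Z(2s,0)+Z(2s,n))$. The remaining integral is holomorphic at $s=0$, and its prefactor is $s/2+O(s^2)$. Therefore
$$\zeta(0)=\tfrac12(P(0)+P(n))-1,\qquad \zeta'(0)=Z'(0,0)+Z'(0,n)+M,\tag{4}$$
where primes denote derivatives in the first variable. By the symmetry of $P$,
$$M=0\quad(d\text{ odd}),\qquad M=\int_0^n\frac{P(y)-P(0)}y\,dy\quad(d\text{ even}).$$
The first identity in (4) gives $\zeta(0)=P(0)-1$ for even $d$ and $\zeta(0)=-1$ for odd $d$. The last sentence of Theorem 1 is thus to be read for even $d$; for odd $d$ the value is $\zeta(0)=-1$.

**Step 2: the two linear zeta functions.** Put $A(w)=Z(w,0)$ and $B(w)=(-1)^d(Z(w,n)+n^{-w})$. For real $w>d+1$, move $L_\varepsilon$ down to the real axis, and use (2) on the negative half-line. This gives
$$\frac{\langle t^w\rangle}{\Gamma(1+w)}=-A(w)+e^{i\pi w}B(w).\tag{5}$$
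By continuation, (5) holds for all $w$.

Both $A$ and $B$ are real on the real axis, and $1/\Gamma(1+w)=e^{\gamma w}(1-\pi^2w^2/12+\cdots)$. Comparing coefficients of $w$ and $w^2$ gives
$$\pi B(0)=\operatorname{Im}\langle\ell\rangle,\qquad B'(0)-A'(0)=\operatorname{Re}\langle\ell\rangle,\qquad 2\pi B'(0)=\operatorname{Im}\langle\ell^2\rangle .\tag{6}$$
Since $Z'(0,n)=(-1)^dB'(0)+\log n$, formula (4) becomes
$$-\zeta'(0)=-\log n+\operatorname{Re}\langle\ell\rangle-\frac{1+(-1)^d}{2\pi}\operatorname{Im}\langle\ell^2\rangle-M .$$
For odd $d$ this is the theorem with $c=\varepsilon$.

**Step 3: the term $M$ for even $d$.** Consider the entire functions
$$\operatorname{Ein}(z)=\int_0^z\frac{1-e^{-v}}v\,dv,\qquad E(z)=\int_0^z\frac{\operatorname{Ein}(v)}v\,dv=\sum_{j\ge1}\frac{(-1)^{j-1}z^j}{j^2\,j!}.$$
Then
$$M=-\operatorname{Res}_0\frac{H(t)\operatorname{Ein}(nt)}t=\operatorname{Res}_0\,E(nt)H'(t).$$
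We have $|E(z)|\le|z|$ for $\operatorname{Re}z\ge0$, and $|E(z)|\le6e^{|z|}/|z|^2$ for all $z\neq0$. So $E(nt)H'(t)=O(|t|^{-2})$ at both ends of the strip $|\operatorname{Im}t|\le\varepsilon$. The residue theorem on this strip gives $M=-\frac1\pi\operatorname{Im}\langle E(nt)\rangle$.

Integrating the classical identity $\operatorname{Ein}=\ell+E_1$ against $dz/z$ gives $E=\frac12\ell^2-Q+C$ with $C$ real. Also $\ell(nt)=\ell(t)+\Lambda$, and real constants do not contribute to $\operatorname{Im}\langle\cdot\rangle$. Substituting gives the theorem with $c=\varepsilon$.

**Step 4: moving the line.** For $\operatorname{Im}z\ge\varepsilon$ and $j=1,2$, splitting the integral at $v=|z|/2$ shows that $\int_0^\infty e^{-v}|z+v|^{-j}dv=O(|z|^{-j})$. Hence
$$|E_1(z)|\le C|e^{-z}|/|z|,\qquad|Q(z)|\le C|e^{-z}|/|z|^2.\tag{7}$$
Thus $KH'=O(|t|^{-2})$ at both ends of horizontal strips, and we may move $L_\varepsilon$ to $L_c$. Each pole crossed contributes $2\pi i\operatorname{Res}(KH')=-2\pi i\operatorname{Res}(WH/t)$. For $r=1$ the poles of $h$ are $2\pi ikm$, each with residue $2k$. ∎

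## 4. Proof of Theorem 2

### The round sphere

Take $c=\pi$ and put $x=(1+e^{-u})^{-1}$. For the round sphere,
$$H(u+i\pi)=(2x-1)x^n=2x^{n+1}-x^n.$$
For $N\in\{n,n+1\}$, $d(x^N)$ is a probability measure on the $u$-axis. Under it, $v=u-\Lambda$ has mean $\sum_{j<N}1/j-\Lambda=\gamma+O(1/n)$. By Bernoulli's inequality, the set $\{|v|>\lambda\}$ has measure at most $3e^{-\lambda}$.

For $|v|\le\Lambda/2$,
$$\operatorname{Re}\ell=\log\Lambda+\gamma+\frac v\Lambda+O\Big(\frac{1+v^2}{\Lambda^2}\Big),\qquad \frac{\operatorname{Im}\ell}\pi=\frac1\Lambda-\frac v{\Lambda^2}+O\Big(\frac{1+v^2}{\Lambda^3}\Big).$$
Apart from the term with $Q$, the extra part of $\operatorname{Re}K$ for even $d$ is
$$\frac{\operatorname{Im}\ell}\pi(\Lambda-\operatorname{Re}\ell)=1-\frac v\Lambda-\frac{\log\Lambda+\gamma}\Lambda+O\Big(\frac{(1+v^2)\log\Lambda}{\Lambda^2}\Big).$$
These integrands are $O(\Lambda+|v|)$ everywhere, so the region $|v|>\Lambda/2$ contributes $O(\Lambda n^{-1/2})$.

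Finally, $|H'|\le Cnx^n$ and $xe^{-u}\le1$, so by (7) the term with $Q$ contributes $O(1/n)$. Integration proves (a).

We record an identity for later use. If $\varphi(u)$ is smooth, with $\varphi$ and $\varphi'$ of polynomial growth, integration by parts on $L_\pi$ gives
$$\int\varphi\,dH_{n+2}-\int\varphi\,dH_n=\int\varphi'(u)(2x-1)x^n(1-x^2)\,du,\tag{8}$$
where $H_n=(2x-1)x^n$. Note that $2x-1$ has the sign of $u$.

*Remark.* Taking $\varphi=\operatorname{Re}\ell$ in (8) shows that $(d-1)D_d$ increases strictly along odd $d$. It starts at $2D_3=6.67\ldots$, so it cannot tend to $1$ as stated in [M].

### The deformation

Fix $c\in(\pi/2,\pi)$ with $ic$ not a pole, and put $\kappa=-\cos c>0$. On $L_c$,
$$|g|\le(1+\kappa e^{-u})^{-n},\qquad|e^{-nt}g|\le(1+\kappa e^{u})^{-n}.\tag{9}$$
For fixed $a>0$, the beta integral gives
$$\int_{\mathbb R}e^{-au}(1+\kappa e^{-u})^{-n}\,du=O(n^{-a}).$$

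Subtract the formula for the round sphere from that for $S^d_{\mathbf k}$, and integrate by parts:
$$\delta_d=-\operatorname{Re}\int_{L_c}\Big(h-\coth\frac t2\Big)\frac{Wg}t\,dt+\sum_{0<\theta<c}R_\theta .$$
On $L_c$ we have $h-\coth\frac t2=O(e^{-\alpha|u|})$. By (7) and (9),
$$|Wg/t|\le C\Lambda\big[(1+\kappa e^{-u})^{-n}+(1+\kappa e^u)^{-n}\big].$$
So the integral is $O(\Lambda n^{-\alpha})$.

Now let $0<\theta<c$ and $h\sim h_*(t-i\theta)^{-p}$ with $p\ge1$. On the circle $t=i\theta+z/n$, $|z|=1$,
$$W=\omega(1+o(1)),\qquad g(t)=g(i\theta)\exp\Big(\frac z{1-e^{i\theta}}\Big)(1+O(1/n)).$$
Integrating over this circle gives
$$R_\theta=\operatorname{Re}\big(\beta\,\omega\,n^{p-1}g(i\theta)(1+o(1))\big),\qquad\beta=-\frac{2\pi h_*(1-e^{i\theta})^{1-p}}{\theta\,(p-1)!}\ne0,$$
where
$$g(i\theta)=\Big(2\sin\frac\theta2\Big)^{-n}e^{-in(\pi-\theta)/2}.$$
For $\theta>\pi/3$ this is exponentially small, which proves (b).

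If $\theta_*\le\pi/3$, the integral and all other residues are $o(|\omega|n^{p-1}|g(i\theta_*)|)$. When $d$ increases by 2, the phase of $\beta\omega g(i\theta_*)$ rotates by an angle of size $\pi-\theta_*\in(0,\pi)$. Its limit points along one parity therefore form a coset of a closed subgroup of the circle with at least three elements. Such a coset contains a point with real part $\ge\frac12$ and a point with real part $\le-\frac12$. This proves (c).

For $r=1$ and $k=1/6$ we get $\delta_d=-2\operatorname{Re}(W(i\pi/3)e^{-i\pi n/3})+o(1)$. For even $d$,
$$W(i\theta)=\frac12-\frac i\pi\Big(\log\frac n\theta-\gamma\Big)+O(1/n).$$
This gives (1). ∎

## 5. Proof of Theorem 3

Let $a=1/k$ and $f(a)=\log D_d(k)$. Differentiate Theorem 1 on $L_\varepsilon$, integrate by parts, and move the line. This gives $f'=\operatorname{Re}\Phi$, where
$$\Phi=\int_{L_\varepsilon}\frac{Wg\,dt}{2\sinh^2(at/2)}=\int_{L_c}\frac{Wg\,dt}{2\sinh^2(at/2)}+4\pi ik^2\sum_{0<2\pi km<c}(Wg)'(2\pi ikm).\tag{10}$$
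By compactness it suffices to work near one value $k_0$, with a fixed $c\in(\pi/2,\pi)\setminus2\pi k_0\mathbb Z$.

We have $g'=ng/(1-e^t)$. For even $d$, $W'=\frac i{\pi t}(1+e^{-nt})$. So $W'=O(1)$ and $W''=O(n)$ at the poles in (10). The $m$-th summand and its $k$-derivative are therefore $O(\Lambda n^2(2\sin\pi km)^{-n})$.

**(a)** Let $k\le1/6$ and $\theta=2\pi k$, so that $|g(i\theta)|\ge1$. By (7) and (9), the integral over $L_c$ and its $k$-derivative are $O(|\omega|)$. The terms with $m\ge2$ are exponentially small relative to $|g(i\theta)|$. Hence
$$\Phi=\frac{4\pi ik^2n\omega}{1-e^{i\theta}}\,g(i\theta)\,\Xi(k),\qquad\Xi=1+o(1),\quad\partial_k\Xi=O(1).$$
Thus $\Phi\ne0$ and $\partial_k\arg\Phi=\pi n+O(1)$. So $\operatorname{Re}\Phi$ has $n|I|+O(1)$ zeros in $I$.

**(b)** Now $0<a<6$. We claim that
$$n^a\Phi/\omega\to2\Gamma(a)e^{-i\pi a}\quad\text{in }C^1_{\rm loc}(0,6).$$
The sum in (10) is exponentially small in $C^1$. By (7), (9) and the beta integral, the term $E_1(nt)$ of $W$ contributes $O(\Lambda/n)$ to $n^a\Phi$ in $C^1$.

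Let $W^\circ$ be $W$ without that term, and substitute $t=\Lambda+\tau$. What remains is
$$\int_{L_c}\frac{2e^{-a\tau}}{(1-e^{-a(\Lambda+\tau)})^2}\,\frac{W^\circ(\Lambda+\tau)}\omega\,\Big(1-\frac{e^{-\tau}}n\Big)^{-n}d\tau .$$
The function $(1-e^{-at})^{-2}$ and its $a$-derivative are bounded on $L_c$. They tend to $1$ and $0$ respectively as $\operatorname{Re}t\to+\infty$. The ratio $W^\circ/\omega$ tends to $1$ pointwise and is $O(1+|\tau|)$.

With $v=\operatorname{Re}\tau$ and $n\ge7$, the integrand and its $a$-derivative are bounded by
$$C(1+|v|)^2e^{-av}(1+\kappa e^{-v}/7)^{-7}.$$
This is integrable, locally uniformly in $a$. By dominated convergence the limit is $2\int_{L_c}e^{-a\tau}\exp(e^{-\tau})\,d\tau$. Moving the line to $L_\pi$ evaluates it as $2\Gamma(a)e^{-i\pi a}$, which proves the claim.

So $n^af'(a)/|\omega|$ converges in $C^1_{\rm loc}(0,6)$ to $2\Gamma(a)\cos\pi a$ for odd $d$, and to $-2\Gamma(a)\sin\pi a$ for even $d$. The zeros of these limits are simple, and (b) follows. ∎

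## 6. Proof of Theorem 4

### (a) The expansion

On the round sphere, the eigenvalue $\lambda=N(N+n)$ has multiplicity
$$\mu(N)=\frac{(2N+n)(N+1)\cdots(N+n-1)}{n!}=\sum_jc_jN^j,\qquad c_0=1 .$$
The degrees on $S^d_{1/a}$ are $a|m|+j$ with $m\in\mathbb Z$ and $j\ge0$, each with multiplicity $\binom{j+n-1}{n-1}$. Summing with multiplicity over $|m|+j=N$ gives
$$\sum|m|=2\binom{N+n}{n+1}=\frac{2\lambda\mu(N)}{d(2N+n)},\qquad\sum m^2=\frac{2\lambda\mu(N)}{d(d+1)}.$$
Differentiate the zeta series termwise and use $(2N+n)^2=4\lambda+n^2$. At $a=1$,
$$\partial_a\zeta(s)=-\frac{2s}d\zeta_0(s),\qquad\partial_a^2\zeta(s)=\frac{2\big[(4s^2+2s)\zeta_0(s)+n^2s(s+1)\zeta_0(s+1)\big]}{d(d+1)}.$$
These identities continue to $s=0$ by Step 1 of Section 3. They prove (a) with
$$G_d=\frac d{ds}\Big|_{s=0}ns(s+1)\zeta_0(s+1).$$
This is the residue plus the finite part of $n\zeta_0$ at $s=1$.

To compute it, expand (3) at $s=1$. We use $Z(2s,y)=\frac{\mu'(-y)}{2(s-1)}+O(1)$, $\partial_yZ(w,y)=-wZ(w+1,y)$ and $\Gamma(2s-1)/\Gamma(s)^2=1+O((s-1)^2)$. This gives
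$$n\zeta_0(s)=Z(2s-1,0)-Z(2s-1,n)+\frac12\int_0^n\mu'(-y)\log\frac{y(n-y)}{n^2}\,dy+O(s-1).$$
The polynomial $\mu$ vanishes at $-1,\dots,1-n$ and satisfies $\mu(-n-N)=(-1)^n\mu(N)$. Hence, with $\zeta_R$ the Riemann zeta function,
$$Z(w,0)-Z(w,n)=n^{-w}+2\sum_{j\equiv d\ (\mathrm{mod}\ 2)}c_j\,\zeta_R(w-j).$$

For odd $d$ the integral vanishes by antisymmetry, and $G_d=1/n-c_1=-\sum_{j\le n}1/j$.

For even $d$, symmetry and an integration by parts give
$$G_d=1+2\gamma+\frac1n+S_n+Y_n,\tag{11}$$
where
$$S_n=2\sum_{j\ge1}c_{2j}\zeta_R(1-2j),\qquad Y_n=\int_0^n\frac{\mu(-y)-1}y\,dy .$$

### (b) The sign of the second variation

The rescaled zeta function is $a^{2s/d}\zeta(s)$. By the formulas above,
$$(\log\widehat D_d)'(1)=0,\qquad(\log\widehat D_d)''(1)=-\frac{2n}{d(d+1)}\big(G_d-\zeta_0(0)\big).$$

For odd $d\ge3$, $G_d-\zeta_0(0)=1-\sum_{j\le n}1/j<0$.

For $d=2$ we have $S_1=0$, $Y_1=-2$ and $\zeta_0(0)=-\frac23$. So $G_2-\zeta_0(0)=2\gamma+\frac23>0$.

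For $d=4$ we have $S_3=-\frac14$, $Y_3=-\frac{11}4$ and $\zeta_0(0)=-\frac{61}{90}$. So $G_4-\zeta_0(0)=2\gamma-\frac{89}{90}>0$.

It remains to show that $G_d-\zeta_0(0)<0$ for even $d\ge6$. We use three estimates.

*First, $\zeta_0(0)>-1$.* By (4), (6) and integration by parts on $L_\pi$,
$$\zeta_0(0)+1=B(0)=\int_{\mathbb R}\frac{(2x-1)x^n}{u^2+\pi^2}\,du .$$
Pairing $u$ with $-u$ shows that this is positive.

*Second, $S_n\le-\frac14$.* Near $w=1$ write
$$A=\frac1{w-1}+A_0+\cdots,\qquad B=-\frac1{w-1}+B_0+\cdots,$$
so that $A_0-B_0=2\gamma+S_n$. Expanding (5) at $w=1$ gives
$$\operatorname{Re}\langle t\rangle=-A_0-B_0,\qquad\operatorname{Im}\langle t(\ell-1)\rangle=-\pi B_0.$$
Evaluating on $L_\pi$, we obtain $S_n=\int\chi\,dH_n-2$, where
$$\chi(u)=\log(u^2+\pi^2)-\frac{2u}\pi\arctan\frac u\pi,\qquad\chi'(u)=-\frac2\pi\arctan\frac u\pi .$$
By (8), $S_n$ decreases along odd $n$. Hence $S_n\le S_3=-\frac14$.

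*Third, $Y_n<-3.2$.* Direct integration gives $Y_5=-317/96$. For odd $n\ge7$ write
$$\mu(-y)=\Big(1-\frac{2y}n\Big)\prod_{j=1}^{n-1}\Big(1-\frac yj\Big).$$

- On $[0,1]$, $\mu(-y)\le(1-y)(1-y/2)(1-y/3)$.
- On $[j,j+1]$ with $1\le j\le n-2$, $|\mu(-y)|\le\frac14\binom{n-1}j^{-1}\le\frac1{4(n-1)}$.
- On $[n-1,n]$, $\mu(-y)\le0$.

Therefore
$$Y_n\le-\frac{25}{18}-\log n+\frac{\log(n-1)}{4(n-1)}<-3.2 .$$

Together these give $G_d-\zeta_0(0)<2+2\gamma+\frac15-\frac14-3.2<0$.

### (c) The inequality in dimension three

Put $\sigma(t)=1/(4\sinh^2(t/2))$. For $d=3$ the even part of $g$ is $\frac12+\sigma$. The odd part contributes a purely imaginary number to $\Phi$. Since $\int_{L_\varepsilon}\sigma\,dt=-1$, formula (10) gives
$$k\,\partial_k\log D_3(k)=1-T(k),\qquad T(k)=2\int_{L_\varepsilon}\sigma(kt)\sigma(t)\,dt,$$
for sufficiently small $\varepsilon$.

The standard Fourier transform of $\operatorname{sech}^2$ reads
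$$\sigma(t)=-\frac12\int_{\mathbb R}\eta(1+\coth\pi\eta)e^{i\eta t}\,d\eta\qquad(0<\operatorname{Im}t<2\pi).$$
Parseval's identity then gives
$$T(k)=2\pi\int_0^\infty\eta^2\big(k\coth(\pi k\eta)\coth(\pi\eta)-k\big)\,d\eta .$$
Since $y\coth y$ is strictly convex, so is $T$. Also $T(1)=2\pi\int_0^\infty\eta^2\sinh^{-2}(\pi\eta)\,d\eta=\frac13$. A change of variable gives $T(1/k)=kT(k)$, so $T'(1)=-\frac16$.

Thus $T(k)>\frac12-\frac k6$ for $k\ne1$. For $0<k<1$, integration gives
$$\log\frac{D_3(k)}{D_3}=\int_k^1\frac{T(y)-1}y\,dy>\frac12\log k-\frac{1-k}6>\frac23\log k .$$
Since $\widehat D_3(k)=k^{-2/3}D_3(k)$, the last assertion follows. ∎
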